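\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{Notation}{Notation}
\newcommand{\CalA}{\mathcal{A}}
\newcommand{\CalC}{\mathcal{C}}
\newcommand{\CalI}{\mathcal{I}}
\newcommand{\CalW}{\mathcal{W}}
\newcommand{\CalX}{\mathcal{X}}
\newcommand{\CalZ}{\mathcal{Z}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}:}

\begin{document}
\title{Private Computation over Incomplete Networks:\\ Exact Characterizations for Every Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which functions honest-but-curious parties can compute with perfect privacy when only some of them share channels. For a single curious party, the answer was known for special graphs and special functions, and remained open for trees. We settle the question for every graph and every finite function, with a test that is polynomial in the number of parties and the size of the function table. We then derive a necessary and sufficient condition for every network of point-to-point and partial broadcast channels and every family of coalitions. Both criteria are greatest fixed points of explicit maps on equivalence relations. We also identify a function on the three-vertex path that can be computed with leakage exponentially small in the number of rounds, but not with zero leakage.
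\end{abstract}

\section{Introduction}
\label{Sec:Intro}
Consider $n$ parties placed at the vertices of a connected network of reliable and private channels. Party $i$ holds an input $x_i$ and wishes to learn $f_i(x_1,\ldots,x_n)$. All parties follow the protocol, but certain coalitions pool what they have seen. The protocol is \emph{private} if no such coalition learns more than its own inputs and outputs imply, whatever its computing power. The problem of interest is to characterize the functions that can be computed privately over a given network. Our focus is on the effect of missing links, and we start with what is known about it.

The most studied setting is a graph with a single curious party. On a complete graph with at least three vertices, every function can be computed privately \cite{BGW,CCD}. Sending additive shares of each message along two disjoint paths \cite{DDWY} extends this to all $2$-connected graphs. A separating vertex changes the picture, since it sees everything that passes between the parts it separates. Bl\"aser, Jakoby, Li\'skiewicz and Manthey \cite{BJLM} characterized the non-degenerate Boolean functions that remain computable on such graphs, and later quantified the loss of privacy for other functions \cite{BJLM2}. Beimel \cite{Beimel} treated arbitrary functions. He obtained a characterization for graphs with one separating vertex and no leaves, and reduced arbitrary graphs to trees. For trees he gave necessary conditions and sufficient conditions that stop short of a characterization. For coalitions, and for networks with partial broadcast, Dolev et al.\ \cite{DDWY} and Franklin and Yung \cite{FY} identified the connectivity needed for private message transmission. When a network lacks this connectivity, which functions can still be computed privately?

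The known exact answers share a feature. Either no coalition separates the network, or there is a single place at which it is separated, as in the two-party theory of Kushilevitz \cite{Kush} and Beaver \cite{Beaver}. A general network can be separated in many places, and these interact. What may safely cross one cut depends on what has already crossed the others. The interaction has consequences with no two-party analogue. For two parties, a function that can be computed with arbitrarily small leakage can be computed with none \cite{KMR,MPR}. We show that this fails on a path with three vertices (Props.~\ref{Prop:Stat} and \ref{Prop:NoPerfect}).

In this work we track all cuts at once. Our first characterization (Thm.~\ref{Thm:Single}) resolves the problem left open in \cite{Beimel}. It applies to every graph, can be tested in polynomial time, and shows that deterministic protocols suffice on trees. Our second (Thm.~\ref{Thm:General}) applies to every hypergraph of channels and every family of coalitions, including coalitions that break the network into many pieces. Both allow a different output at each party. These two theorems and the separation on the path are our \textbf{main contributions}.

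The central idea is to record, for each \emph{connected} set of parties, what the rest of the network knows about it. We let a connected set tell its complement everything that it knows, that is permitted, and that reveals nothing new about any smaller connected set. We repeat this until nothing changes. No private protocol can do better, because the \emph{distribution} of the symbols crossing a cut is itself a function of the inputs that meets these three requirements.

Turning the iteration into a protocol raises three difficulties. First, what a set knows may be spread over its members, who cannot pool it without revealing too much. Second, the recipient is also a set, and the value must be known only to its members jointly. Third, a set can share a secret from its complement only if it is connected, and there is no trusted dealer. We address these with an encoding (Lemma~\ref{Lem:Encode}) under which the messages of every connected subset reveal only its residual function. The parties generate the required randomness themselves, by recursion on the size of the set.

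We rely on several earlier ideas. The iteration extends the row and column decomposition of \cite{Kush,Beaver}. The product form of transcript probabilities is standard \cite{CK,Kush}, and the square-root argument in Fact~\ref{Fact:Hybrid} is the cut-and-paste argument of \cite{BJKS}. General coalition families are due to Hirt and Maurer \cite{HM}. Chor and Ishai \cite{CI} showed that examining partitions of the parties one at a time can be insufficient on complete networks; see also \cite{AAP}. Security up to the residual function comes from \cite{HLP,NIMPC}. It is achieved in \cite{NIMPC} with dealer-supplied randomness, and studied without a dealer in \cite{BIT,ARE}. Our masked table is of the kind used in \cite{FKN,IKMOP}.

Our results concern feasibility against passive parties. The protocols for coalitions can be very long, and we do not attempt to shorten them. They also contain an input-independent setup that is repeated until it succeeds. They therefore have either zero error and finite expected length, or bounded length and arbitrarily small error. Privacy is perfect in both cases.

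\head{Organization} Sec.~\ref{Sec:Prelim} states the problem and Sec.~\ref{Sec:Examples} presents two examples. We then proceed in three steps. Step I, in Sec.~\ref{Sec:Single}, treats a single curious party. Steps II and III, in Sec.~\ref{Sec:General}, prove necessity and sufficiency of the general criterion. The remaining proofs are in the appendices.

\section{Preliminaries and Problem Statement}
\label{Sec:Prelim}
Let $[n]=\{1,\ldots,n\}$ and $V=[n]$. Party $i$ has a finite input set $\CalX_i$ and an output function $f_i$ on $\CalX=\prod_i\CalX_i$. For $S\subseteq V$ we write $S^c=V\setminus S$, $x_S=(x_i)_{i\in S}$ and $f_S=(f_i)_{i\in S}$. Relations on $\CalX$ are subsets of $\CalX\times\CalX$. The \emph{join} $A\vee B$ is the smallest equivalence relation containing $A$ and $B$.

\begin{definition}
A \emph{network} is a family of non-empty subsets of $V$, called \emph{channels}. A symbol sent on a channel by one of its members is received by all its members and by no one else. Every singleton is a channel, on which a party records its coin tosses. A non-empty set $K$ is \emph{connected} if any two of its members are joined by a chain of successively intersecting channels, all contained in $K$. We assume that $V$ is connected. The network is a \emph{graph} if no channel has more than two members.
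\end{definition}

The maximal connected subsets of a set, its \emph{components}, partition it. Let $\partial K$ be the set of channels that meet both $K$ and $K^c$. Every channel either meets $S$ or lies in one component of $S^c$. In particular, if $K$ is a component of $S^c$, every channel of $\partial K$ meets $S$. To \emph{circulate} a value within a connected set is to pass it to all members using only channels contained in that set.

\begin{definition}
A \emph{protocol} has a finite or infinite schedule $(i_t,e_t)_{t\geq1}$, where $e_t$ is a channel containing $i_t$. At step $t$, party $i_t$ sends on $e_t$ a symbol from a countable alphabet, possibly a blank, with a law that depends only on its current view. The \emph{view} of a set $S$ consists of $x_S$ and all symbols sent so far on channels that meet $S$. Each party declares an output at most once, by a rule applied to its view. The protocol has \emph{error} $\epsilon$ if, for all $x$ and $i$, party $i$ declares $f_i(x)$ with probability at least $1-\epsilon$.
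\end{definition}

On input $x$ and after $t$ steps, let $P^t_S(x)$ be the law of the view of $S$, and let $Q^t_K(x)$ be the law of the symbols on $\partial K$. Put
\[
R_S=\{(x,x'):x_S=x'_S,\ f_S(x)=f_S(x')\}.
\]

\begin{definition}
Let $\CalA$ be a family of non-empty subsets of $V$, the \emph{coalitions}. A protocol is \emph{$\delta$-private} if $P^t_S(x)$ and $P^t_S(x')$ are within total variation distance $\delta$ for all $t$, all $S\in\CalA$ and all $(x,x')\in R_S$. It is \emph{private} if $\delta=0$. The case of a \emph{single curious party} is $\CalA=\{\{i\}:i\in V\}$.
\end{definition}

We use two facts. An \emph{execution} is an input together with a sequence of symbols that has positive probability on that input.

\begin{fact}
\label{Fact:Product}
(i) Let $K_1,\ldots,K_r$ be the components of $S^c$. A view $y$ of $S$ with input $x_S$ and with symbols $\tau_a$ on $\partial K_a$ has probability
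\[
P^t_S(x)[y]=\gamma^t_S(y)\prod_{a=1}^r\alpha^t_{K_a}(x_{K_a},\tau_a),
\]
where all factors are non-negative and the function $\alpha^t_K$ does not depend on $S$.

(ii) Suppose two executions of the same length have the same symbols on $\partial K$. Then they can be \emph{spliced}: there is an execution in which $K$ has its view from the first and $K^c$ has its view from the second.
\end{fact}
\begin{proof}
Group the factors in the probability of a sequence of symbols by sender. The result is a product over $i$ of functions of the view of $i$, which gives (ii). For (i), let $\alpha^t_K$ be the product of the factors of the members of $K$, summed over the symbols on channels contained in $K$.
\end{proof}

If $x_S=x'_S$, an \emph{$S$-hybrid} of $x$ and $x'$ is an input that agrees with both on $S$, and with one of them on each component of $S^c$.

\begin{fact}
\label{Fact:Hybrid}
Let $x_S=x'_S$. Then $P^t_S(x)=P^t_S(x')$ if and only if
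\begin{equation}
\label{Eqn:Alpha}
\alpha^t_K(x_K,\tau)=\alpha^t_K(x'_K,\tau)\quad\text{for all $\tau$ in the support of $Q^t_K(x)$}
\end{equation}
holds for every component $K$ of $S^c$. In that case, $P^t_S(z)=P^t_S(x)$ for every $S$-hybrid $z$.
\end{fact}
\begin{proof}
Suppose the two laws agree. Let $\bar z$ be the hybrid that makes the opposite choice to $z$ on each component. By Fact~\ref{Fact:Product}, $P^t_S(z)P^t_S(\bar z)=P^t_S(x)P^t_S(x')=P^t_S(x)^2$ pointwise. Hence $\sqrt{P^t_S(z)P^t_S(\bar z)}$ sums to $1$. Equality in the Cauchy--Schwarz inequality gives $P^t_S(z)=P^t_S(\bar z)=P^t_S(x)$. Taking $z=(x'_K,x_{K^c})$ and cancelling the common non-zero factors gives \eqref{Eqn:Alpha}. Conversely, \eqref{Eqn:Alpha} makes the two laws agree on the support of $P^t_S(x)$, and therefore everywhere.
\end{proof}

\section{Strict Separation of Perfect and Statistical Privacy on a Path}
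\label{Sec:Examples}
This section illustrates how two cuts interact. The network is the path $1-2-3$, with a single curious party. Our two examples differ in one constant.

\begin{Notation}
The end parties hold bits $x_1$ and $x_3$. The middle party holds $x_2=(s,b)\in\{1,3\}\times\{0,1\}$. Call $s$ the \emph{near} end and $4-s$ the \emph{far} end. For positive integers $c_1,c_3$, define
\[
f_s=c_s,\qquad f_{4-s}=b+x_s,\qquad f_2=\big(x_1\mathbf{1}\{f_1>0\},\ x_3\mathbf{1}\{f_3>0\}\big).
\]
\end{Notation}

Party $2$ is thus entitled to the bit of an end exactly when that end has a positive output. It is always entitled to the near bit. However, asking for that bit first may tell its holder that it is the near end.

\begin{example}
\label{Ex:Easy}
Let $(c_1,c_3)=(2,3)$.
\end{example}

Here $f_3$ determines $s$. Party $2$ sends $s$ to party $3$, which replies with $x_3$ if $s=3$. Party $2$ now knows $f_1$ and sends it to party $1$, which replies with $x_1$ if $f_1>0$. Party $2$ now knows $f_3$ and sends it to party $3$, which replies with $x_3$ if $f_3>0$. Every symbol that a party sees is determined by its input and output, so the protocol is private. Each use of one edge enables the next use of the other.

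\begin{example}
\label{Ex:Hard}
Let $(c_1,c_3)=(2,2)$.
\end{example}

An end with output $2$ may now be near or far, and there is no safe first message. We prove this in Prop.~\ref{Prop:NoPerfect}. Nevertheless, an arbitrarily small leak is enough to get started.

\begin{proposition}
\label{Prop:Stat}
For every $N\geq1$, Ex.~\ref{Ex:Hard} has a $2^{1-N}$-private protocol with zero error and length $O(N)$.
\end{proposition}
\begin{proof}
See Appendix~\ref{App:Stat}.
\end{proof}

\begin{remark}
Ex.~\ref{Ex:Easy} suggests that a criterion should follow knowledge back and forth through the network. Ex.~\ref{Ex:Hard} shows that its converse must use exact equality of laws, since an argument that tolerates a fixed small leakage cannot exclude this example. A gap between perfect and statistical security is known in the non-interactive model of additive encodings \cite{ARE}. Here interaction is unrestricted.
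\end{remark}

\section{Step I: A Single Curious Party on an Arbitrary Graph}
\label{Sec:Single}
A \emph{block} of a graph is the vertex set of a bridge, or of a maximal $2$-connected subgraph with at least three vertices. Every edge lies in exactly one block. For a block $B$ and $v\in B$, put $B(v)=B\setminus\{v\}$ if $B$ is a bridge, and $B(v)=B$ otherwise.

We maintain an equivalence relation $\sim_v$ for each party, describing the inputs that it cannot yet tell apart. Initially, $x\sim_v x'$ if and only if $x_v=x'_v$. For any block $B$ and $v\in B$, we may perform the update
\begin{equation}
\label{Eqn:UpdateI}
{\sim_v}\ \leftarrow\ {\sim_v}\cap\Lambda_{B,v},\qquad\text{where}\quad\Lambda_{B,v}=R_v\vee\bigcap_{u\in B(v)}{\sim_u}.
\end{equation}
We continue until no update changes anything, and denote the result by $(\sim^*_v)$. The updates are monotone, so any stable family contained in the initial one is contained in every iterate. Hence $(\sim^*_v)$ is the greatest such family and does not depend on the order of updates. Throughout, $R_v\subseteq{\sim_v}$.

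\begin{theorem}
\label{Thm:Single}
For a connected graph with a single curious party, the following are equivalent.
\begin{itemize}
\item[(a)] There is a private protocol with error less than $\frac12$.
\item[(b)] ${\sim^*_v}=R_v$ for every $v\in V$.
\item[(c)] There is a private protocol with zero error and bounded length, which is deterministic if the graph is a tree.
\end{itemize}
Condition (b) can be tested in time polynomial in $n$ and $|\CalX|$.
\end{theorem}

\begin{proof}
Clearly (c) implies (a). An effective update increases the number of classes of some $\sim_v$, so there are at most $n|\CalX|$ of them. Each join is a computation of connected components on $\CalX$. This proves the last assertion.

\head{Protocol} Assume (b). We use the following known result \cite{BGW,DDWY,BJLM}: on a $2$-connected graph with at least three vertices, any finite output functions can be computed with zero error and bounded length, privately against a single curious party.

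We follow the updates, maintaining that each $u$ knows the $\sim_u$-class of $x$. To carry out \eqref{Eqn:UpdateI}, it suffices to give $v$ the $\Lambda_{B,v}$-class of $x$, which is a function of the classes held by $B(v)$. If $B=\{u,v\}$ is a bridge, $u$ sends this value. Otherwise the members of $B$ run the protocol just quoted on their classes, with output to $v$ only. The function is defined arbitrarily on classes with no common element.

At the end, $v$ knows its $R_v$-class and hence $f_v(x)$. Each stage uses fresh coins. The law of what a party $u$ sees in a stage depends only on its current class and on the value delivered to it, if any. Both are constant on $R_u$-classes, so the protocol is private. On a tree every block is a bridge, and no coins are used.

\head{Converse} Fix a private protocol. We prove by induction on $t$ that
\begin{equation}
\label{Eqn:InvI}
x\sim^*_v x'\ \Longrightarrow\ P^t_v(x)=P^t_v(x')\qquad\text{for all }v.
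\end{equation}
This holds for $t=0$. At step $t+1$, the sender extends its view by a rule that depends only on that view. We therefore need only consider the receiver $v$ of a symbol sent by some $u\neq v$. Let $B$ be the block containing this edge. By stability, ${\sim^*_v}\subseteq\Lambda_{B,v}$, where $\Lambda_{B,v}$ is formed from the final relations.

Suppose $B$ is a bridge, and let $K$ be the component of $V\setminus\{v\}$ containing $u$. Then $\partial K$ consists of the bridge alone. The map $x\mapsto Q^{t+1}_K(x)$ is constant on $\sim^*_u$-classes, by \eqref{Eqn:InvI} for the sender. It is constant on $R_v$-classes, by privacy. It is therefore constant on the classes of the join $\Lambda_{B,v}$, and so on those of $\sim^*_v$. By Fact~\ref{Fact:Product}, the conditional probability of the new symbol given the old view of $v$ is $\alpha^{t+1}_K/\alpha^t_K$. This depends on the old view only through the symbols on the bridge, and is thus determined by $Q^{t+1}_K(x)$. Together with \eqref{Eqn:InvI} at time $t$, this proves the claim for $v$.

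Suppose $|B|\geq3$, and let $x\sim^*_w x'$ for all $w\in B$. By maximality of $B$, each component $K$ of $B^c$ has exactly one neighbour $w$ in $B$, and so is a component of $V\setminus\{w\}$. Fact~\ref{Fact:Hybrid} for $S=\{w\}$ gives \eqref{Eqn:Alpha} for $K$. Fact~\ref{Fact:Hybrid} for $S=B$ then gives $P^t_B(x)=P^t_B(x')$. Since the sender is in $B$, the same equality holds at time $t+1$. Thus $x\mapsto P^{t+1}_v(x)$ is constant on the classes of $\bigcap_{w\in B}{\sim^*_w}$. By privacy it is also constant on those of $R_v$, and hence on those of $\Lambda_{B,v}$. This completes the induction.

If $x\sim^*_v x'$, the output of $v$ has the same law on both inputs. An error below $\frac12$ forces $f_v(x)=f_v(x')$. Hence (a) implies (b).
\end{proof}

\subsection{Ex.~\ref{Ex:Hard} has no private protocol}
\begin{proposition}
\label{Prop:NoPerfect}
Ex.~\ref{Ex:Hard} has no private protocol with error less than $\frac12$, even of unbounded length.
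\end{proposition}
\begin{proof}
We show that all four initial joins equal $\CalX\times\CalX$. The two inputs with $x_2=(1,0)$ and $x_1=0$ are $R_2$-related and differ in $x_3$. Hence $R_2\vee{\sim_3}$ has one class. Next, fix $x_3$ and vary $x_1$. The output $f_3$ takes the values $\{0,1\}$ when $x_2=(1,0)$, the values $\{1,2\}$ when $x_2=(1,1)$, and the value $2$ when $s=3$. Thus $R_3$ links all four values of $x_2$, and $R_3\vee{\sim_2}$ has one class. The other edge is symmetric. The initial relations are therefore final. Since $f_3$ is not a function of $x_3$, condition (b) fails.
\end{proof}

\begin{remark}
The separation also holds with a common output. Give party $i$ an additional input $r_i$ in a finite abelian group containing the range of $f_i$, and let everyone learn $(f_i(x)+r_i)_{i\in V}$. A protocol for $f$ yields one for this function, by circulating the values $f_i(x)+r_i$. Conversely, a private protocol for this function yields one for $f$, by choosing the $r_i$ uniformly.
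\end{remark}

\section{Coalitions over an Arbitrary Network}
\label{Sec:General}
With coalitions, a set of parties may know something that none of its members knows. One relation per party no longer suffices, and we keep one for each connected set.

\begin{Notation}
Let $\CalC$ be the family of connected proper subsets of $V$. For $C\in\CalC$, let $D_C$ consist of all pairs $(z,z')$ obtained as follows: choose $S\in\CalA$ such that $C$ is a component of $S^c$, choose $(x,x')\in R_S$, and let $z,z'$ be $S$-hybrids of $x$ and $x'$.
\end{Notation}

For each $C\in\CalC$ we maintain an equivalence relation $\approx_C$. Initially, $x\approx_C x'$ if and only if $x$ and $x'$ agree outside $C$. For any $C\in\CalC$, we may perform the update
\begin{equation}
\label{Eqn:UpdateII}
{\approx_C}\ \leftarrow\ {\approx_C}\cap\Gamma_C,\qquad\text{where}\quad
\Gamma_C=\Big(\bigvee_{K\in\CalC:\,K\cap C=\emptyset}{\approx_K}\Big)\vee\Big(\bigvee_{K\in\CalC:\,K\subsetneq C}{\approx_K}\Big)\vee D_C.
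\end{equation}
As before, the updates end at the greatest stable family $(\approx^*_C)$ contained in the initial one.

\begin{theorem}
\label{Thm:General}
For every network and every family $\CalA$ of coalitions, the following are equivalent.
\begin{itemize}
\item[(a)] There is a private protocol with error less than $\frac12$.
\item[(b)] For every $K\in\CalC$ and $i\notin K$, the function $f_i$ is constant on the classes of $\approx^*_K$.
\item[(c)] There is a private protocol with zero error and finite expected length.
\item[(d)] For every $\epsilon>0$, there is a private protocol with error $\epsilon$ and bounded length.
\end{itemize}
Condition (b) can be tested in time polynomial in $2^n$ and $|\CalX|$.
\end{theorem}

\head{Discussion of the criterion} The relation $\approx_C$ lists the changes of input inside $C$ that its complement cannot yet detect. In \eqref{Eqn:UpdateII}, $C$ announces the $\Gamma_C$-class of the input. The first term of the join ensures that $C$ knows this class. The second ensures that the announcement gives $K^c$ no new information for any connected $K\subsetneq C$. The third ensures that it is permitted. The topology enters only through $\CalC$, so networks with the same connected sets compute the same functions privately.

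There are at most $2^n|\CalX|$ effective updates, and the sets $D_C$ can be listed directly. This gives the stated running time. Since (c) and (d) each imply (a), it remains to prove that (b) is necessary for (a) and sufficient for (c) and (d).

\subsection{Step II: Necessity}
Fix a private protocol. We prove that
\begin{equation}
\label{Eqn:InvII}
x\approx^*_C x'\ \Longrightarrow\ P^t_{C^c}(x)=P^t_{C^c}(x')\qquad\text{for all }C\in\CalC,
\end{equation}
by induction on $t$ and, for each $t$, on $|C|$. The case $t=0$ is clear. Let party $i$ send on channel $e$ at step $t+1$. If $i\notin C$, the view of $C^c$ is extended by a rule that depends only on that view. If $e\subseteq C$, it is unchanged. In the remaining case, we show that $x\mapsto Q^{t+1}_C(x)$ takes equal values on every pair that generates $\Gamma_C$.
\begin{enumerate}
\item Let $x\approx^*_K x'$ with $K\cap C=\emptyset$. Since $C\subseteq K^c$, \eqref{Eqn:InvII} at time $t$ gives $P^t_C(x)=P^t_C(x')$. The sender is in $C$, so this persists at time $t+1$. The view of $C$ includes the symbols on $\partial C$.
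\item Let $x\approx^*_K x'$ with $K\subsetneq C$. The induction on size gives $P^{t+1}_{K^c}(x)=P^{t+1}_{K^c}(x')$. Since $C^c\subseteq K^c$, this view includes the symbols on $\partial C$.
\item Let $(z,z')\in D_C$ arise from $S\in\CalA$. Privacy and Fact~\ref{Fact:Hybrid} give $P^{t+1}_S(z)=P^{t+1}_S(z')$. Every channel of $\partial C$ meets $S$.
\end{enumerate}
By stability, ${\approx^*_C}\subseteq\Gamma_C$. Thus $x\approx^*_C x'$ implies $Q^{t+1}_C(x)=Q^{t+1}_C(x')$. By Fact~\ref{Fact:Product} with $S=C^c$, the conditional law of the view of $C^c$, given the symbols on $\partial C$, depends on the input only through $x_{C^c}=x'_{C^c}$. This proves \eqref{Eqn:InvII}.

If $x\approx^*_K x'$ and $i\notin K$, the output of $i$ has the same law on both inputs. Hence (a) implies (b).

\subsection{Step III: Sufficiency}
It is convenient to work with protocols that may reject their own randomness.

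\begin{definition}
A \emph{guarded protocol} has finite length and finite alphabets, and begins with a \emph{setup} that does not use the inputs. Each party then accepts or objects, as a function of what it saw in the setup. All parties accept with positive probability. Executions and laws of a guarded protocol are understood to be conditioned on this event.
\end{definition}

The conditioning multiplies the product form by one indicator per party and by a constant independent of the input. Fact~\ref{Fact:Product} therefore remains valid. A sequence of guarded protocols is a guarded protocol, since their setups can be moved to the front. A guarded protocol that is run on data drawn in a setup can be made part of that setup.

To implement a guarded protocol, the parties run the setup, circulate their decisions within $V$, and repeat until no one objects. The discarded attempts are independent of the input and of the accepted attempt, so privacy is preserved. The expected length is finite. Giving up after a fixed number of attempts also preserves privacy, at the cost of an arbitrarily small error. It thus suffices to construct a private guarded protocol with zero error.

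We need two tools. The first delivers messages from a set to the parties around it.

\begin{lemma}
\label{Lem:Deliver}
Let $U$ be connected, let $\emptyset\neq C\subsetneq U$, and let each $i\in C$ hold a message $m_i$ from a finite set. There is a protocol of bounded length on the channels contained in $U$, using only $m_C$ and fresh coins, with the following properties.
\begin{itemize}
\item[(D1)] The view of $U\setminus C$ determines $m_C$. So does the view of any party that lies in every connected subset of $U$ meeting both $C$ and $U\setminus C$.
\item[(D2)] For connected $K\subseteq U$ with $K\not\subseteq C$, the law of the view of $U\setminus K$ depends only on $m_{C\setminus K}$.
\end{itemize}
\end{lemma}
\begin{proof}
Identify each message set with a cyclic group. For each $i\in C$ and each connected $L\subseteq U$ with $i\in L\not\subseteq C$, party $i$ draws a uniform pad $r_{i,L}$ and circulates it within $L$. It then circulates $m_i+\sum_Lr_{i,L}$ within $U$. Every such $L$ meets both $C$ and $U\setminus C$, which gives (D1). In (D2), for each $i\in K\cap C$ the pad $r_{i,K}$ is hidden from $U\setminus K$. The masked messages of these parties are therefore uniform and independent of everything else that $U\setminus K$ sees.
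\end{proof}

The second tool produces the messages. For a function $F$ on $\prod_{i\in C}\CalW_i$ and $K\subseteq C$, the \emph{residual function} of $w_K$ is the map $F(w_K,\cdot)$ on the remaining coordinates. For $K=C$, it is the value $F(w)$.

\begin{lemma}
\label{Lem:Encode}
Let $C$ be connected, and let $F$ be a function on a finite product $\prod_{i\in C}\CalW_i$. There is a guarded setup on the channels contained in $C$, giving party $i$ a view $\sigma_i$, and there are local messages $m_i=\mu_i(w_i,\sigma_i)$, with the following properties.
\begin{itemize}
\item[(E1)] A fixed decoder always recovers $F(w)$ from $m_C$.
\item[(E2)] For every connected $K\subseteq C$, the joint law of $(\sigma_{C\setminus K},m_K)$ depends on $w_K$ only through $F(w_K,\cdot)$.
\end{itemize}
\end{lemma}
\begin{proof}
We call such a scheme an \emph{encoding} of $F$, and use induction on $|C|$. If $|C|=1$, the message is $F(w)$. Otherwise, fix $o\in C$ and let $C_1,\ldots,C_r$ be the components of $C\setminus\{o\}$. Regard $F$ as taking values in a finite abelian group $\CalZ$. Put $N_a=\prod_{j\in C_a}|\CalW_j|$ and $\CalI=\prod_{a}[N_a]$.

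\head{Setup} There are three independent parts.
\begin{enumerate}
\item Each $j\in C_a$ draws a list $u_j=(u_j(1),\ldots,u_j(N_a))$ of independent uniform elements of $\CalW_j$. Define
\[
\Phi_a(u_{C_a})=\big(F(u_{C_a}(\ell),\cdot)\big)_{\ell\in[N_a]}
\]
if $\ell\mapsto u_{C_a}(\ell)$ is a bijection onto $\prod_{j\in C_a}\CalW_j$, and $\Phi_a=\bot$ otherwise. By induction, $C_a$ applies an encoding of $\Phi_a$ to its lists. It delivers the messages by Lemma~\ref{Lem:Deliver}, with $C_a\subsetneq U=C$. A connected subset of $C$ that meets $C_a$ and leaves it must contain $o$. Hence $o$ learns $\Phi_a$, by (D1). It objects if any $\Phi_a$ equals $\bot$.
\item For each $j\in C\setminus\{o\}$ and each connected $L\subseteq C$ containing $o$ and $j$, party $o$ draws a uniform pad $p_{j,L}\in\CalZ^{\CalI}$ and circulates it within $L$. Both $o$ and $j$ know $p_j=\sum_Lp_{j,L}$.
\item By induction, each $C_a$ runs the setup of an encoding of
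\[
\Psi_a(y_{C_a})=\sum_{j\in C_a}y_j,\qquad y_j\in(\CalZ\cup\{\bot\})^{\CalI}.
\]
The sum is coordinatewise, and any sum involving $\bot$ equals $\bot$.
\end{enumerate}

\head{Encoding} For $k=(k_1,\ldots,k_r)\in\CalI$, party $j\in C_a$ sets
\[
y_j(k)=\begin{cases}p_j(k)&\text{if }u_j(k_a)=w_j,\\ \bot&\text{otherwise.}\end{cases}
\]
Its message $m_j$ is its message for the input $y_j$ in the encoding of $\Psi_a$. The message of $o$ is the table
\begin{equation}
\label{Eqn:Table}
m_o(k)=F\big(w_o,u_{C_1}(k_1),\ldots,u_{C_r}(k_r)\big)+\sum_{j\neq o}p_j(k),\qquad k\in\CalI.
\end{equation}
Party $o$ can compute this table. It knows the residual function of each $u_{C_a}(k_a)$. Replacing these tuples, one at a time, by any others with the same residual functions does not change the value of $F$.

\head{Decoding} The messages determine $\Psi_1,\ldots,\Psi_r$. Since the accepted lists are bijections, there is exactly one $k$ at which no $\Psi_a$ equals $\bot$. For this $k$, we have $u_{C_a}(k_a)=w_{C_a}$ for all $a$, and $F(w)=m_o(k)-\sum_a\Psi_a(y_{C_a})(k)$. This proves (E1).

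\head{Privacy analysis} Property (E2) follows from the next two propositions, which are proved under the induction hypothesis in Appendices~\ref{App:Without} and \ref{App:With}.

\begin{proposition}
\label{Prop:Without}
(E2) holds for every connected $K\subseteq C$ with $o\notin K$.
\end{proposition}
\begin{proposition}
\label{Prop:With}
(E2) holds for every connected $K\subseteq C$ with $o\in K$.
\end{proposition}

This completes the proof of the lemma.
\end{proof}

We now implement the updates. The encoding will be applied to the parties' entire views, so that a residual function is limited by what has already crossed the corresponding cut.

\begin{lemma}
\label{Lem:Realize}
For every family $(\approx_K)$ reached by the updates \eqref{Eqn:UpdateII}, there is a guarded protocol such that, for all $K\in\CalC$:
\begin{itemize}
\item[(P1)] If $x\approx_K x'$, the view of $K^c$ has the same law on $x$ and $x'$.
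\item[(P2)] If executions with inputs $x$ and $x'$ give $K^c$ the same view, then $x\approx_K x'$.
\end{itemize}
\end{lemma}
\begin{proof}
The empty protocol serves for the initial family. Let $\Pi$ serve for the current family, and consider an update at $C$. We first record a consequence of (P2):
\begin{equation}
\label{Eqn:Chain}
\text{if two executions give $S\neq\emptyset$ the same view, their inputs are related by }\bigvee_{K\in\CalC:\,K\cap S=\emptyset}{\approx_K}.
\end{equation}
To see this, pass from one execution to the other by splicing the components of $S^c$ one at a time. Splicing a component $K$ leaves the view of $K^c$ unchanged, so (P2) applies at each step.

\head{The function} Let $\CalW_i$ be the finite set of views of party $i$ in $\Pi$. If $w_C$ occurs in an execution of $\Pi$ with input $x$, let $F(w_C)$ be the $\Gamma_C$-class of $x$. Otherwise let $F(w_C)=\bot$. By \eqref{Eqn:Chain} with $S=C$, this is well defined.

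We claim that, for connected $K\subsetneq C$, the residual function of the view of $K$ is determined by the symbols on $\partial K$. Let $w_K$ and $w'_K$ occur in executions and have the same symbols on $\partial K$. Suppose $(w_K,w_{C\setminus K})$ occurs in an execution with input $x$. Splicing gives an execution containing $(w'_K,w_{C\setminus K})$, with some input $x'$ and with the same view of $K^c$. By (P2), $x\approx_K x'$, so $x$ and $x'$ lie in the same $\Gamma_C$-class. Exchanging the roles of $w_K$ and $w'_K$ shows that the entries equal to $\bot$ also coincide. Hence $F(w_K,\cdot)=F(w'_K,\cdot)$.

\head{The protocol} Run $\Pi$. Then let $C$ encode $F$ on its views by Lemma~\ref{Lem:Encode}, and deliver the messages by Lemma~\ref{Lem:Deliver} with $U=V$.

\head{Verification} The new views extend the old ones. By (D1) and (E1), the new view of $C^c$ also determines the $\Gamma_C$-class of the input. This gives (P2) for the updated family.

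For (P1), fix $K\in\CalC$ and condition on the execution of $\Pi$. The additional view of $K^c$ consists of $\sigma_{C\setminus K}$ and its view of the delivery. The messages $m_{C\setminus K}$ are determined by $\sigma_{C\setminus K}$ and $w_{C\setminus K}$, and the latter is part of the old view of $K^c$. There are three cases.
\begin{enumerate}
\item If $K\not\subseteq C$, then by (D2) the law of the additional view depends only on $w_{C\setminus K}$.
\item If $K\subsetneq C$, recall that the delivery uses only $m_C$ and fresh coins. By (E2), the law depends only on $w_{C\setminus K}$ and $F(w_K,\cdot)$. By the claim, both are determined by the old view of $K^c$.
\item If $K=C$, then by (E2) the law depends only on $F(w_C)$, the $\Gamma_C$-class of the input.
\end{enumerate}
In the first two cases, the old view is extended by a rule that does not otherwise depend on the input. In the third, the rule is the same for inputs related by ${\approx_C}\cap\Gamma_C$. This proves (P1).
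\end{proof}

\begin{proof}[Completion of the proof of Thm.~\ref{Thm:General}]
Assume (b), and apply Lemma~\ref{Lem:Realize} to $(\approx^*_K)$. By \eqref{Eqn:Chain} with $S=\{i\}$ and condition (b), two executions that give party $i$ the same view have the same value of $f_i$. Party $i$ can therefore declare its output without error.

For privacy, let $S\in\CalA$ and $(x,x')\in R_S$. Let $K_1,\ldots,K_r$ be the components of $S^c$. Pass through $S$-hybrids $x=z^0,z^1,\ldots,z^r=x'$, changing the inputs of $K_a$ at step $a$. The pair $(z^{a-1},z^a)$ agrees outside $K_a$ and belongs to $D_{K_a}$. No update removes such a pair, so $z^{a-1}\approx^*_{K_a}z^a$. Since $S\subseteq K_a^c$, (P1) shows that the view of $S$ has the same law at every step. The guarded protocol is thus private, and (c) and (d) follow.
\end{proof}

\begin{remark}
In directed networks and in the partial broadcast model of \cite{FY}, each channel has one designated sender. Thm.~\ref{Thm:General} holds for these networks too, provided every party can reach every other. Necessity is inherited. For sufficiency, to simulate a symbol on channel $e$, its designated sender sends a fresh pad on $e$, and the intended sender relays the masked symbol to everyone. A coalition disjoint from $e$ sees only an independent uniform value.
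\end{remark}

\begin{remark}
Two questions remain open here. We do not know whether zero error and bounded length can always be achieved together in Thm.~\ref{Thm:General}, as they can in Thm.~\ref{Thm:Single}. We have also not characterized computation with vanishing leakage. By Ex.~\ref{Ex:Hard}, it requires a different criterion even on trees.
\end{remark}

\appendices
\section{Proof of Proposition~\ref{Prop:Stat}}
\label{App:Stat}
Party $2$ asks each end for its bit at a random time. Geometric timing is familiar from fair computation \cite{GHKL}. Here we use it to couple the times on the two edges.

We first describe an ideal schedule, with rounds indexed by all integers up to $1$. In each round, party $2$ sends \emph{ask} or \emph{wait} to each end, and an end that is asked replies with its bit in that round. Party $2$ draws independent $G,G'$ with $\Pr(G=g)=\Pr(G'=g)=2^{-g-1}$ for $g\geq0$. It asks the near end in round $-G$. It asks the far end in the round given below.
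\[
\begin{array}{l|cc}
 & x_s=0 & x_s=1\\ \hline
b=0 & \text{never} & 1-G\\
b=1,\ G=0 & -G' & -G'\\
b=1,\ G\geq1 & 1 & 1-G
\end{array}
\]
The schedule is causal, since any action that depends on $x_s$ occurs after round $-G$. After round $1$, party $2$ sends each end its output.

Party $2$ asks an end exactly when that end has a positive output. All outputs are therefore correct, and the view of party $2$ is determined by its coins, $x_2$ and $f_2$.

The view of an end is determined by its input, its output and the round in which it is asked. We check that the law of this round depends only on the output. Note that $\Pr(G=0)=\frac12$, and that $G-1$ conditioned on $G\geq1$ has the law of $G$.
\begin{itemize}
\item An end with output $0$ is never asked.
\item An end with output $1$ is far. If $(b,x_s)=(0,1)$, its round is $1-G$. If $(b,x_s)=(1,0)$, its round is $1$ or $-G'$, each with probability $\frac12$. This is again the law of $1-G$.
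\item An end with output $2$ is either near, with round $-G$, or far with $(b,x_s)=(1,1)$. In the latter case, its round has the law of $-G$ both given $G=0$ and given $G\geq1$.
\end{itemize}

The actual protocol replaces $G$ and $G'$ by $\min\{G,N\}$ and $\min\{G',N\}$, and runs rounds $-N,\ldots,1$. Correctness and privacy against party $2$ are unaffected. The asking times differ from the ideal ones only if $\max\{G,G'\}>N$, which has probability at most $2^{-N}$. The triangle inequality gives $2^{1-N}$-privacy against each end.

\section{Proof of Proposition~\ref{Prop:Without}}
\label{App:Without}
Since $K$ is connected and avoids $o$, it lies in some $C_a$. Let $F(w_K,\cdot)=F(w'_K,\cdot)$. Let $\theta$ be the permutation of $\prod_{j\in K}\CalW_j$ that exchanges $w_K$ and $w'_K$ and fixes all other tuples. Apply it to the lists of $K$ by $(\theta u_K)(\ell)=\theta(u_K(\ell))$.

This operation preserves the uniform law of the lists. It also preserves bijectivity of $\ell\mapsto u_{C_a}(\ell)$ and each residual function $F(u_{C_a}(\ell),\cdot)$, whatever the other lists are. Therefore
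\begin{equation}
\label{Eqn:Swap}
\Phi_a(\theta u_K,\cdot)=\Phi_a(u_K,\cdot).
\end{equation}

Let $\Omega$ consist of the following data from the first part of the setup: the lists outside $K$, the views of $C\setminus K$ in the setups for $\Phi_1,\ldots,\Phi_r$, all messages of these encodings, and all symbols of their deliveries. For the moment, condition on acceptance of the inner setups but not on the decision of $o$. By \eqref{Eqn:Swap} and (E2) for $\Phi_a$, the conditional law of $\Omega$ is the same given $u_K$ as given $\theta u_K$. Hence $(u_K,\Omega)$ and $(\theta u_K,\Omega)$ have the same law. The decision of $o$ is a function of $\Omega$, so this remains true after conditioning on its acceptance.

Put $M(u_K,w_K)=\{\ell:u_K(\ell)=w_K\}$. Since $M(\theta u_K,w'_K)=M(u_K,w_K)$, the pair $(\Omega,M)$ has the same law for $w_K$ and for $w'_K$. The pads of the second part are independent of this pair.

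The residual function of $y_K$ under $\Psi_a$ is determined by $\sum_{j\in K}y_j$. At index $k$, this sum equals $\sum_{j\in K}p_j(k)$ if $k_a\in M$, and $\bot$ otherwise. Now condition on the first two parts of the setup. By (E2) for $\Psi_a$, the joint law of $m_K$ and the view of $C\setminus K$ in the third part depends only on $M$ and the pads. The view of $C\setminus K$ in the first two parts is a function of $\Omega$ and the pads. Hence $(\sigma_{C\setminus K},m_K)$ has the same law for $w_K$ and for $w'_K$.

\section{Proof of Proposition~\ref{Prop:With}}
\label{App:With}
Put $J=K\setminus\{o\}$. For $j\in C_a$ and $k\in\CalI$, abbreviate $u_j(k_a)$ to $u_j[k]$. Let $\Omega'$ be the view of $C\setminus K$ in the first part of the setup.

Since $o\in K$, the set $K$ is contained in no $C_a$. By (D2), what $C\setminus K$ sees of the deliveries has a law that depends only on its own messages. These are functions of its own lists and inner setup views. Thus, before conditioning on the decision of $o$, the variable $\Omega'$ is independent of $u_J$.

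By (E1) for the $\Phi_a$, party $o$ accepts exactly when every $\ell\mapsto u_{C_a}(\ell)$ is a bijection. This event is a function of $(\Omega',u_J)$. It is unchanged if, for each $j\in J$, a fixed permutation of $\CalW_j$ is applied to all entries of $u_j$. The conditioned law of $(\Omega',u_J)$ is therefore invariant under such permutations. It follows that the joint law of $\Omega'$ and the pattern
\[
I=\big(\mathbf{1}\{u_j[k]=w_j\}\big)_{j\in J,\,k\in\CalI}
\]
does not depend on $w_J$.

In the second part of the setup, $C\setminus K$ sees only the pads $p_{j,L}$ with $L\not\subseteq K$. These are independent of the first part, and they determine $p_j$ for every $j\in C\setminus K$. Condition on these pads and on the first part. For $j\in J$, the pad $p_{j,K}$ is hidden. Hence the entries $p_j(k)$, for $j\in J$ and $k\in\CalI$, are independent and uniform. We can now describe the conditional law of $(y_J,m_o)$.
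\begin{itemize}
\item The positions of $\bot$ in $y_J$ are given by $I$. The other entries of $y_J$ are independent and uniform.
\item Suppose $y_j(k)=\bot$ for some $j\in J$. Then $p_j(k)$ enters $(y_J,m_o)$ only through the entry $m_o(k)$ in \eqref{Eqn:Table}. That entry is uniform and independent of the rest.
\item For every other $k$, we have $u_j[k]=w_j$ for all $j\in J$, and
\[
m_o(k)=F\big(w_K,(u_j[k])_{j\in C\setminus K}\big)+\sum_{j\in J}y_j(k)+\sum_{j\in C\setminus K}p_j(k).
\]
\end{itemize}
This law is determined by $\Omega'$, the pads seen by $C\setminus K$, the pattern $I$ and $F(w_K,\cdot)$. Finally, $m_J$ and the view of $C\setminus K$ in the third part are obtained from $y_J$ and an independent setup. Hence the law of $(\sigma_{C\setminus K},m_K)$ depends on $w_K$ only through $F(w_K,\cdot)$.

\end{document}
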